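# Non-self-adjoint impedance with local exchange: quasi-optimality of the square-root Schwarz method

Claude

*Autonomous unpublished manuscript*

**Abstract.** Optimized Schwarz Methods for the Helmholtz equation are commonly run with a non-self-adjoint impedance and the plain swap of traces. The iteration operator is then not a contraction in general, and energy-based convergence theories do not apply. We prove convergence rates for GMRes applied to these methods. With the square-root impedance of Boubendir, Antoine and Geuzaine, on smooth interfaces of positive curvature and for non-trapping scatterers, the rate is independent of the wave number and, on sufficiently fine meshes, of the mesh width. For any coercive impedance and any partition, cross-points included, we bound the iteration count by an explicit power of the stability constant, up to a logarithm.

## Introduction

Non-overlapping Optimized Schwarz Methods (OSM) descend from the algorithm of Després [12]. Each subdomain solves the wave equation with a Robin condition $\partial_n u-iTu=q$, and neighbours swap Robin traces. The speed of the method depends on the impedance $T$, and the most successful choices are not self-adjoint. They include optimized Robin conditions (OO0) [16], evanescent mode damping (EMDA) [3], and the square-root operator

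$$T=k\big(\mathrm{Id}+\mathrm{div}_\Sigma(k_\sigma^{-2}\nabla_\Sigma)\big)^{1/2},\qquad k_\sigma=k+i\sigma k^{1/3}. \tag{0.1}$$

Here $k$ is the wave number, $\Sigma$ is the interface, and $\sigma>0$ is usually proportional to the power $2/3$ of the curvature [1]. Boubendir, Antoine and Geuzaine [4] introduced this transmission condition and called it *quasi-optimal*, because its iteration counts appear insensitive to the frequency and to mesh refinement. Their evidence is a modal analysis on a circular geometry and numerical experiments. To our knowledge the property has not been proved for any non-separable geometry.

Convergence theories for general geometries rest on an energy identity that makes the iteration a contraction. This requires a self-adjoint impedance, or $T$ on one side of an interface and $T^*$ on the other [10, 11]. Cross-points are treated in this way in [5, 9, 23]. Claeys [6] extended the theory to all coercive impedances, with the conditions above as motivation. That extension changes the algorithm: the outgoing trace is built with $T^*$, and the exchange operator is no longer the swap, even for OO0 and EMDA [6, §9]. Its bounds, like those of [7, 8], deteriorate as $k$ grows.

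For the unmodified algorithms the contraction property can fail, see [21] and Example 3.3. The one-level results that are known to be uniform in $k$ concern overlapping subdomains, with absorption [19] or with perfectly matched layers [15].

The present article analyzes the unmodified algorithms.

- **Quasi-optimality (Theorems 9.2 and 10.1).** Let the interfaces be smooth, closed and positively curved, and let the problem be non-trapping. With the impedance (0.1), GMRes reduces the residual by a factor $C\rho^n$ in $n$ steps, where $C$ and $\rho<1$ do not depend on $k$. Obstacles and rough coefficients are allowed away from the interfaces. The same holds for finite elements, uniformly in the mesh width $h\le h_0(k)$.
- **Arbitrary partitions (Theorem 5.2).** Let the numerical range of $T$ lie in a sector of half-angle $\theta<\pi/2$. For any partition, GMRes halves the residual every $O(\gamma^{-\pi/(\pi-2\theta)}\log(e/\gamma))$ steps, where $\gamma$ is the inf-sup constant of the skeleton equation.

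Both results come from one observation. The resolvent of the iteration operator solves a wave problem in which the interfaces absorb energy. This problem is well posed along a path that joins the decoupled local problems to the global one, even when the spectrum leaves the unit disc. A conformal map turns the path into a polynomial. This last step is a classical summation technique [22], and conformal maps were applied to Schwarz methods for positive definite problems in [18].

Uniformity in $k$ also requires a loss-free bound on Cauchy data near glancing frequencies. Related estimates are due to Tataru [25] and Galkowski [13, 14]. Those of [13] involve the same weight as ours, but concern solutions without jumps and lose an arbitrarily small power. We give a direct proof by a multiplier method.

The results have limits. Theorems 9.2 and 10.1 do not cover cross-points or flat interfaces, and $\rho$ and $h_0(k)$ are not made explicit. Two-sided conditions, and impedances whose real part changes sign, lie outside our assumptions.

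## 1 Problem under study

Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain. Let $V$ consist of the functions of $H^1(\Omega)$ that vanish on a given, possibly empty, part of $\partial\Omega$. We look for $u\in V$ such that $a(u,v)=\langle\ell,\bar v\rangle$ for all $v\in V$, where

$$a(u,v)=\int_\Omega \mu\nabla u\cdot\nabla\bar v-\kappa^2u\bar v\,dx-\langle\Lambda u,\bar v\rangle_{\partial\Omega}. \tag{1.1}$$

**Assumption 1.** *The function $\mu$ is positive, $\mu,\mu^{-1},\kappa\in L^\infty(\Omega)$, and $\operatorname{Im}\kappa^2\ge0$. The operator $\Lambda:H^{1/2}(\partial\Omega)\to H^{-1/2}(\partial\Omega)$ is bounded, and $\operatorname{Re}\langle\Lambda u,\bar u\rangle\le0\le\operatorname{Im}\langle\Lambda u,\bar u\rangle$.*

This includes Neumann and impedance conditions, and the exact Dirichlet-to-Neumann condition on a sphere.

Duality pairings involve no conjugation. We write $\operatorname{Re}T$ and $\operatorname{Im}T$ for the hermitian parts of an operator $T$, and inequalities between hermitian operators are meant in the sense of forms. Volume functions carry the norm $(\|\nabla u\|^2_{L^2}+k^2\|u\|_{L^2}^2)^{1/2}$, where $k\ge1$ is a reference wave number. The notation $x\lesssim y$ means $x\le Cy$, and $x\approx y$ means $x\lesssim y\lesssim x$. Each section specifies what $C$ may depend on.

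## 2 Geometric partitioning

We partition $\Omega$ into Lipschitz subdomains $\Omega_j$ that are not coupled by $\Lambda$. The skeleton $\Sigma$ is split into interfaces $\Gamma_e$, each shared by two subdomains. We consider two settings.

- *Discrete setting.* The space $\mathbb V$ is the product of the restrictions to the $\Omega_j$ of a conforming finite element space. The space $Y$ is the product of its traces on the $\Gamma_e$. The partition is arbitrary, and a node located at a cross-point is copied in each interface that contains it.
- *Continuous setting.* There is no cross-point, $\mathbb V=\prod_jV|_{\Omega_j}$ and $Y=H^{1/2}(\Sigma)$.

Set $\mathbb Y=Y\times Y$. The trace operator $B:\mathbb V\to\mathbb Y$ collects the traces from both sides of each interface. The exchange operator is the swap $\Pi(v_1,v_2)=(v_2,v_1)$, on $\mathbb Y$ and on $\mathbb Y^*$. We write

$$v^s=(v+\Pi v)/2,\qquad v^a=(v-\Pi v)/2 .$$

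The conforming functions form the space $\mathbb X=\{u\in\mathbb V:(Bu)^a=0\}$.

Let $A:\mathbb V\to\mathbb V^*$ be the block-diagonal operator obtained by writing (1.1) in each subdomain, and regard $\ell$ as an element of $\mathbb V^*$. The problem to be solved is

$$u\in\mathbb X,\qquad \langle Au,\bar\phi\rangle=\langle\ell,\bar\phi\rangle\quad\forall\phi\in\mathbb X. \tag{2.1}$$

**Assumption 2.** *Problem (2.1) is well posed, with inf-sup constant $\alpha>0$.*

The space $Y$ is normed by a hermitian positive operator $W$, to be specified, and $Y^*$ is normed by $W^{-1}$. Operators on $Y$ act on each factor of $\mathbb Y$, so they commute with $\Pi$. For $(v,p)\in\mathbb Y\times\mathbb Y^*$ we set

$$N(v,p)^2=\|v\|_W^2+\|p\|_{W^{-1}}^2,\qquad J(v,p)=N(v^a,p^s).$$

Thus $J$ measures the Dirichlet and Neumann jumps. Since $\langle p,\bar v\rangle=\langle p^s,\bar v^s\rangle+\langle p^a,\bar v^a\rangle$, we have

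$$|\langle p,\bar v\rangle|\le J(v,p)\,N(v,p). \tag{2.2}$$

The space of Cauchy data is $\mathscr C=\{(Bu,p):u\in\mathbb V,\ Au=B^*p\}$. By Assumption 1,

$$\operatorname{Im}\langle p,\bar v\rangle\le0\qquad\forall(v,p)\in\mathscr C. \tag{2.3}$$

We omit the subscripts of trace norms when no confusion is possible.

## 3 Skeleton formulation

**Assumption 3.** *The impedance $T:Y\to Y^*$ is bounded and acts separately on each interface. It satisfies $\operatorname{Re}\langle Tv,\bar v\rangle>0$ for $v\neq0$. In the continuous setting it also satisfies $\operatorname{Im}T\ge0$.*

**Lemma 3.1.** *The operator $A-iB^*TB$ is an isomorphism.*

**Proof:** It is Fredholm of index zero, by Gårding's inequality in the continuous setting. If $(A-iB^*TB)u=0$, pairing with $\bar u$ and taking imaginary parts gives $Bu=0$. Then $u\in\mathbb X$ and $Au=0$, so $u=0$. $\square$

The scattering operator and the skeleton equation of the classical OSM are

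$$S=\mathrm{Id}+2iTB(A-iB^*TB)^{-1}B^*,\qquad Mq=g,\qquad M=\mathrm{Id}+\Pi S, \tag{3.1}$$

with $g=-2i\Pi TB(A-iB^*TB)^{-1}\ell$. To each $q\in\mathbb Y^*$ we attach $u=(A-iB^*TB)^{-1}B^*q$, $v=Bu$ and $p=q+iTv$. Then

$$(v,p)\in\mathscr C,\qquad q=p-iTv,\qquad Sq=p+iTv. \tag{3.2}$$

The copies of cross-point nodes may give $M$ a kernel. We therefore introduce

$$\mathbb J=\{(Bu)^a:u\in\mathbb V\},\qquad \mathbb Q=\{q\in\mathbb Y^*:q^a\in T\mathbb J\}.$$

**Lemma 3.2.** *The space $\mathbb Q$ contains $g$ and is invariant under $\Pi S$. If $Mq=g$, then $u=(A-iB^*TB)^{-1}(B^*q+\ell)$ solves (2.1).*

**Proof:** The first assertion follows from the formulas for $g$ and $S$. For the second, set $p=q+iTBu$, so that $Au=B^*p+\ell$. We have $Mq-g=2(p^s-iT(Bu)^a)$. Hence $p^s=0$ and $(Bu)^a=0$, which gives (2.1). $\square$

We apply GMRes to (3.1) in the scalar product $W^{-1}$, starting from $0$. The residual after $n$ steps is at most $\|P(M)g\|$, for every polynomial $P$ of degree at most $n$ with $P(0)=1$. The next example shows that a good $P$ cannot be obtained from coercivity.

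**Example 3.3.** Take $\Omega=(-1,1)$ with Neumann conditions, $\mu=1$, $\kappa=k$, $\Sigma=\{0\}$, and $T=ke^{i\theta}$ with $0<\theta<\pi/2$. Set $x=\tan k$. Then $S=s\,\mathrm{Id}$ with

$$s=\frac{x-ie^{i\theta}}{x+ie^{i\theta}},\qquad \operatorname{Re}s=\frac{x^2-1}{x^2-2x\sin\theta+1}.$$

If $x\sin\theta>1$, the eigenvalues $1\pm s$ of $M$ lie on opposite sides of the imaginary axis. The real part of $M$ is then indefinite in every scalar product, and Richardson's iteration diverges for every nonzero real relaxation parameter.

## 4 Absorbing transmission conditions

We study the resolvent $F(z)=(\mathrm{Id}+z\Pi S)^{-1}$, which equals $\mathrm{Id}$ at $z=0$ and $M^{-1}$ at $z=1$. Throughout, $w=(1-z)/(1+z)$.

**Lemma 4.1.** *With the notation (3.2), the equation $(\mathrm{Id}+z\Pi S)q=r$ is equivalent to*

$$(1+z)p^s-i(1-z)Tv^s=r^s,\qquad (1-z)p^a-i(1+z)Tv^a=r^a. \tag{4.1}$$

*For $z\ne\pm1$ it implies*

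$$\langle p,\bar v\rangle=i\big(w\langle Tv^s,\bar v^s\rangle+w^{-1}\langle Tv^a,\bar v^a\rangle\big)+\frac{\langle r^s,\bar v^s\rangle}{1+z}+\frac{\langle r^a,\bar v^a\rangle}{1-z}. \tag{4.2}$$

**Proof:** Take the symmetric and antisymmetric parts of $p-iTv+z\Pi(p+iTv)=r$. Then solve for $p$ and pair with $\bar v$. $\square$

Conditions (4.1) describe an interface that absorbs energy whenever $wT$ and $w^{-1}T$ have positive real parts. This is always the case for $0\le z<1$. The next lemma converts bounds on $F$ into polynomials.

**Lemma 4.2.** *Let $Z$ be holomorphic on the unit disc $\mathbb D$, with $Z(0)=0$, and let $\varpi$ be a polynomial. Suppose that $F(z)$ exists and $\|\varpi(z)F(z)\|\le C_*$ for all $z\in Z(\mathbb D)$. Let $0<\rho<1$ and $z_*=Z(\rho)$. Then for every $n\geq1$ there is a polynomial $Q$ of degree less than $n$ such that*

$$\|\varpi(z_*)F(z_*)-Q(M)\|\le C_*\rho^n/(1-\rho).$$

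**Proof:** Expand $(\varpi F)(Z(\xi))=\sum_jc_j\xi^j$. Cauchy's estimate gives $\|c_j\|\le C_*$. Near $\xi=0$ we may substitute $Z(\xi)=O(\xi)$ into the Neumann series of $F$. Hence $c_j$ is a polynomial of degree at most $j$ in $\Pi S=M-\mathrm{Id}$. Take $Q(M)=\sum_{j<n}c_j\rho^j$. $\square$

## 5 Convergence for arbitrary partitions

In this section we work in the discrete setting under Assumptions 1–3, with $W=\operatorname{Re}T$. There is an angle $\theta\in[0,\pi/2)$ such that $|\arg\langle Tv,\bar v\rangle|\le\theta$ for all $v\ne0$, and constants depend only on $\theta$. We have $\|v\|\le\|Tv\|\le\|v\|/\cos\theta$. Moreover (2.3) and (3.2) give $\|v\|\le\|q\|$, so $\|S\|\le1+2/\cos\theta$.

**Lemma 5.1.** *If $z\neq\pm1$ and $|\arg w|\le\varphi<\pi/2-\theta$, then $F(z)$ exists and*

$$\|(1-z^2)F(z)\|\le\frac{4}{\cos\theta\,\cos(\theta+\varphi)}.$$

**Proof:** Let $(\mathrm{Id}+z\Pi S)q=r$ and $y=v^s/(1+z)+v^a/(1-z)$. Then

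$$|w|\,\|v^s\|^2+|w|^{-1}\|v^a\|^2=|1-z^2|\,\|y\|^2 .$$

The imaginary part of (4.2), together with (2.3), gives $\cos(\theta+\varphi)|1-z^2|\,\|y\|\le\|r\|$. By (4.1),

$$q^s=\frac{r^s-2izTv^s}{1+z},\qquad q^a=\frac{r^a+2izTv^a}{1-z}.$$

Since $|z|\le1$, we obtain $\|q\|\le2\|r\|/|1-z^2|+2\|y\|/\cos\theta$. This proves the bound, and invertibility follows because the dimension is finite. $\square$

Let $t_+$ be the norm of $B$. Let $t_-$ be the largest number such that every $b\in\mathbb J$ equals $(Bu)^a$ for some $u$ with $\|u\|\le\|b\|/t_-$. Define

$$\gamma=\min\Big(1,\ \inf_{q\in\mathbb Q\setminus\{0\}}\|Mq\|/\|q\|\Big).$$

**Theorem 5.2.** *Set $\nu=\pi/(\pi-2\theta)$. There is a polynomial $P$ with $P(0)=1$ such that*

$$\|P(M)|_{\mathbb Q}\|\le\tfrac12,\qquad \deg P\lesssim\gamma^{-\nu}\log(e/\gamma).$$

*Hence GMRes, restarted or not every $\deg P$ steps, reduces the residual by $2^{-j}$ in $j\deg P$ steps. Moreover*

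$$\gamma\gtrsim\frac{\alpha}{t_+^2+(\|A\|/t_-)^2}. \tag{5.1}$$

**Proof:** We first prove (5.1), following the lifting argument of [6, §8]. Set $t=t_++\|A\|/t_-$. Since $t_-\le t_+$ and $\alpha\le\|A\|$, we have $\alpha\le t^2$.

Let $q\in\mathbb Q$, and let $u,v,p$ be as in (3.2). From $Mq=2(p^s-iTv^a)$ we get $\|p^s\|,\|v^a\|\le\|Mq\|$. Let $u'$ lift $v^a$ as in the definition of $t_-$. Then $u-u'\in\mathbb X$, and for all $\phi\in\mathbb X$

$$\langle A(u-u'),\bar\phi\rangle=\langle p^s,B\bar\phi\rangle-\langle Au',\bar\phi\rangle .$$

Therefore $\|u\|\le2t\|Mq\|/\alpha$, and $\|v\|\le t_+\|u\|$.

Since $q\in\mathbb Q$, we have $p^a=Tb$ with $b\in\mathbb J$. If $u''$ lifts $b$, then

$$\|b\|^2=\operatorname{Re}\big(\langle Au,\bar u''\rangle-\langle p^s,B\bar u''\rangle\big)\le\big(\|A\|\|u\|+t_+\|Mq\|\big)\|b\|/t_- .$$

Altogether $\|q\|\lesssim t^2\|Mq\|/\alpha$, which is (5.1).

We now construct $P$, with all operators restricted to $\mathbb Q$. Set $\lambda=2+\log(1/\gamma)$ and $\varphi=(\pi/2-\theta)(1-1/\lambda)$. Define $Z$ by

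$$\frac{1-Z(\xi)}{1+Z(\xi)}=\Big(\frac{1-\xi}{1+\xi}\Big)^{2\varphi/\pi}.$$

By Lemma 5.1, Lemma 4.2 applies with $\varpi=1-z^2$ and $C_*\lesssim\lambda$.

Choose $z_*$ such that $w_*=\gamma/(10+20/\cos\theta)$. Then $\|(1-z_*)\Pi SM^{-1}\|\le1/5$. Since $\mathrm{Id}+z_*\Pi S=M-(1-z_*)\Pi S$, it follows that $\|\mathrm{Id}-MF(z_*)\|\le1/4$.

We have $\varpi(z_*)\gtrsim\gamma$. The point $\rho=Z^{-1}(z_*)$ satisfies

$$1-\rho\ge w_*^{\pi/(2\varphi)}\gtrsim\gamma^{\nu+2\nu/\lambda}\gtrsim\gamma^\nu .$$

So for some $n\lesssim\gamma^{-\nu}\lambda$, Lemma 4.2 yields $\|MF(z_*)-MQ(M)/\varpi(z_*)\|\le1/4$. Take $P(x)=1-xQ(x)/\varpi(z_*)$. $\square$

**Example 5.3.** Consider $\mathbb P_1$ elements on a quasi-uniform mesh with $kh\le1$, a fixed polyhedral partition, and $\|A\|$ bounded. For OO0 and EMDA, $T$ is a complex multiple $\eta$ of the interface mass matrix. The trace inequality and a nodal lifting of the jumps give

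$$1/\gamma\le C\alpha^{-1}\big(|\eta|/k+1/(|\eta|h)\big).$$

For OO0 we have $\theta=\pi/4$, hence $\nu=2$. This is also the exponent that Elman's estimate gives for the modified algorithm of [6].

## 6 The square-root impedance

In Sections 6, 8 and 9 we work in the continuous setting, with $d\ge2$, under Assumptions 1 and 2 and the following two.

**Assumption 4.** *The skeleton $\Sigma\subset\Omega$ is a finite union of disjoint closed $C^\infty$ hypersurfaces. Each bounds a convex body and has positive principal curvatures. In a tubular neighbourhood $\mathcal U\Subset\Omega$ of $\Sigma$ we have $\mu=1$ and $\kappa=k$.*

**Assumption 5.** *If $\ell=f\in L^2(\Omega)$ is supported in $\mathcal U$, the solution of (2.1) satisfies $k\|u\|_{L^2(\mathcal U)}\le C_{\rm sol}\|f\|_{L^2(\mathcal U)}$.*

For non-trapping problems this holds with $C_{\rm sol}$ independent of $k$, see for instance [2, 17].

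The impedance is (0.1), with any positive $\sigma\in C^\infty(\Sigma)$. Constants depend only on $\Sigma$, $\mathcal U$, $\sigma$ and $C_{\rm sol}$, and $k\ge k_0$ is large in terms of the same data. With $\langle\zeta\rangle=(1+\zeta^2)^{1/2}$, we define

$$L_\Sigma=k^{-4/3}(k^2+\Delta_\Sigma),\qquad W=k^{2/3}\langle L_\Sigma\rangle^{1/2},\qquad E_R=1_{[-2R,\infty)}(L_\Sigma)\quad(R\ge1).$$

Modes are propagating where $L_\Sigma\gg1$, glancing where $L_\Sigma$ is of order one, and evanescent where $L_\Sigma\ll-1$.

**Lemma 6.1.** *The operator $T$ satisfies Assumption 3, and*

$$\operatorname{Re}T+\operatorname{Im}T\approx W,\qquad \|E_Rv\|_W^2\lesssim R\operatorname{Re}\langle Tv,\bar v\rangle. \tag{6.1}$$

*In particular $\|Tv\|_{W^{-1}}\approx\|v\|_W$.*

**Proof:** We have $T=X^{1/2}$, where $X=k^2+\mathrm{div}_\Sigma(\beta\nabla_\Sigma)$ and $\beta=(1+i\sigma k^{-2/3})^{-2}$. Note that $-\operatorname{Im}\beta\approx k^{-2/3}$ and $\operatorname{Re}\beta=1+O(k^{-4/3})$.

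Suppose first that $\sigma=1$, and denote the corresponding objects by $\beta_0,X_0,T_0$. On an eigenfunction of $-\Delta_\Sigma$ with eigenvalue $\lambda$, the operator $X_0$ acts as $x=k^2-\beta_0\lambda$. We have

$$\operatorname{Im}x\approx k^{-2/3}\lambda,\qquad |x|\approx|k^2-\lambda|+k^{4/3}.$$

If $\lambda\le k^2+2Rk^{4/3}$, then $\operatorname{Re}x\ge-CR\operatorname{Im}x$, so $\operatorname{Re}\sqrt x\gtrsim|x|^{1/2}/R$. This proves the lemma for $T_0$.

For general $\sigma$ we show that $\operatorname{Re}T\approx\operatorname{Re}T_0$ and $\operatorname{Im}T\approx\operatorname{Im}T_0$. Both operators equal $k$ on locally constant functions, so we restrict them to the orthogonal complement. There $X$ and $-X$ are invertible and sectorial, and $X^{1/2}=i(-X)^{1/2}$.

We use Balakrishnan's formula $X^{1/2}v=\pi^{-1}\int_0^\infty\lambda^{-1/2}X(X+\lambda)^{-1}v\,d\lambda$, valid for $v\in H^2(\Sigma)$ [20, §3.1], and the same formula for $-X$. With $y_\lambda=(X+\lambda)^{-1}v$, they give

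$$\operatorname{Im}\langle Tv,\bar v\rangle=\frac1\pi\int_0^\infty|\lambda|^{1/2}\operatorname{Im}\langle Xy_\lambda,\bar y_\lambda\rangle\,d\lambda,\qquad \operatorname{Re}\langle Tv,\bar v\rangle=\frac1\pi\int_{-\infty}^0|\lambda|^{1/2}\operatorname{Im}\langle Xy_\lambda,\bar y_\lambda\rangle\,d\lambda .$$

Here $\operatorname{Im}\langle Xy,\bar y\rangle\approx k^{-2/3}\|\nabla_\Sigma y\|^2$.

Let $y^0_\lambda=(X_0+\lambda)^{-1}v$, so that $(X+\lambda)(y_\lambda-y_\lambda^0)=(X_0-X)y^0_\lambda$. Pair this with $\overline{y_\lambda-y^0_\lambda}$ and take imaginary parts. Since $|\beta-\beta_0|\lesssim k^{-2/3}$, we get $\|\nabla_\Sigma y_\lambda\|\lesssim\|\nabla_\Sigma y_\lambda^0\|$. The converse holds by symmetry. The forms are thus equivalent on $H^2(\Sigma)$, and they extend by density. $\square$

## 7 A model estimate at glancing

This section concerns an operator-valued version of Airy's equation. Let $\mathcal H$ be a Hilbert space with scalar product $(\cdot,\cdot)$, let $I$ be a bounded open interval containing $0$, and let $0<\varepsilon<1$. Let $L(\tau)$, $\tau\in I$, be a $C^3$ family of bounded self-adjoint operators. We set $G=L'$ and assume

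$$\|L\|\le C_0\varepsilon^{-2},\qquad\|G\|\le C_0,\qquad\|[L,G]\|+\|L''\|+\|L'''\|\le C_0\varepsilon,\qquad G\ge c_0(\mathrm{Id}-\varepsilon^2L). \tag{7.1}$$

Constants depend only on $c_0,C_0>0$.

We call *symbol* a smooth real function $b$ such that $|b^{(n)}(\zeta)|\le C_n\langle\zeta\rangle^{s-n}$ for all $n$ and some $s<1$. Write $b'(\zeta)=\int e^{ix\zeta}\beta(x)\,dx$ and set $|b|_*=\int(1+|x|)^3|\beta(x)|\,dx$. Since $b'$ has negative order, a dyadic decomposition shows that $|b|_*$ is finite.

**Lemma 7.1.** *For every symbol $b$ and $n=1,2,3$,*

$$\|[b(L),G]\|+\|\partial_\tau^n\,b(L)-G^nb^{(n)}(L)\|\lesssim\varepsilon|b|_*,\qquad\|\partial_\tau^n\,b(L)\|\lesssim|b|_* .$$

**Proof:** We have $b(L)=b(0)+\int\beta(x)(e^{ixL}-\mathrm{Id})(ix)^{-1}dx$. If $\mathcal D$ denotes either $\partial_\tau$ or the commutator with $G$, Duhamel's formula reads

$$\mathcal De^{ixL}=ix\int_0^1e^{isxL}(\mathcal DL)\,e^{i(1-s)xL}ds .$$

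Hence $\|[e^{ixL},G]\|\lesssim\varepsilon|x|$. Apply the formula $n$ times with $\mathcal D=\partial_\tau$. The terms containing $L''$ or $L'''$ carry a factor $\varepsilon$. In the others, each factor $G$ can be moved to the left at a relative cost $O(\varepsilon|x|)$. Thus

$$\partial_\tau^ne^{ixL}=(ix)^nG^ne^{ixL}+O\big(\varepsilon|x|(1+|x|)^3\big).$$

It remains to integrate against $\beta(x)/(ix)$. $\square$

Let $y\in H^2(I\setminus\{0\};\mathcal H)$ vanish near the ends of $I$ and satisfy $y''+Ly=f$ on $I\setminus\{0\}$. Set $\omega=\langle L(0)\rangle^{1/4}$ and $|(y_0,y_1)|^2=\|\omega y_0\|^2+\|\omega^{-1}y_1\|^2$. With $c_\pm=(y,y')(0\pm)$, define

$$\mathsf N^2=|c_+|^2+|c_-|^2,\qquad \mathsf J=|c_+-c_-|,\qquad \mathsf B=\int_I\big(\varepsilon\|y\|^2+\varepsilon^{-1}\|f\|^2\big)\,d\tau .$$

Fix a smooth function $0\le\psi\le1$, equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. Set $\psi_R=\psi(\cdot/R)$.

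**Proposition 7.2.** *If $\varepsilon$ is small enough, then for all $R\ge1$*

$$\mathsf N^2\lesssim\mathsf J^2+\mathsf B, \tag{7.2}$$

$$\operatorname{Re}(\psi_R(L)y',y)(0-)-\operatorname{Re}(\psi_R(L)y',y)(0+)\ge-\frac CR(\mathsf N^2+\mathsf B). \tag{7.3}$$

**Proof:** *Step 1: two identities.* For a symbol $b$ and $\Psi=b(L)$, set $\mathcal L_\Psi=\operatorname{Re}(\Psi y',y)-\frac12(\Psi'y,y)$. Differentiating gives

$$\mathcal L_\Psi(0-)-\mathcal L_\Psi(0+)=\int_I(\Psi y',y')-(L\Psi y,y)-\tfrac12(\Psi''y,y)+\operatorname{Re}(\Psi f,y). \tag{7.4}$$

If $b$ is bounded, $\mathcal L_\Psi(0\pm)$ is a bounded hermitian form of $c_\pm$, the same on both sides. The left-hand side of (7.4) is then $O(\mathsf{JN})$. Taking $\Psi=\langle L\rangle^{-1}$ yields

$$\varepsilon\int_I\|\langle L\rangle^{-1/2}y'\|^2\lesssim\mathsf B+\varepsilon\mathsf N^2. \tag{7.5}$$

Next, for a symbol $\phi$ and $\Phi=\phi(L)$, set

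$$\mathcal R=(\Phi y',y')-\operatorname{Re}(\Phi'y',y)+\big((L\Phi+\tfrac12\Phi'')y,y\big).$$

When we differentiate, the terms in $y'$ that do not contain $f$ cancel. Using $(L\Phi)'=\Phi'L+\Phi G$, we find

$$\mathcal R'=(\Theta y,y)+2\operatorname{Re}(\Phi f,y')-\operatorname{Re}(\Phi'f,y),\qquad\Theta=\tfrac12\Phi'''+2(L\Phi)'-\operatorname{Re}(\Phi G). \tag{7.6}$$

In the scalar case, $\Theta=0$ is the classical third-order equation for products of solutions.

*Step 2: the multiplier.* For $\varrho\ge1$, let

$$m(\zeta)=\langle\zeta/\varrho\rangle^{-1},\qquad\phi(\zeta)=\int_0^1m(\zeta s^2)\,ds .$$

Then $\phi+2\zeta\phi'=m$. Differentiation under the integral gives $\phi\approx\langle\zeta/\varrho\rangle^{-1/2}$ and $|\phi^{(n)}|\le C_n\varrho^{-n}\langle\zeta/\varrho\rangle^{-n-1/2}$, with constants independent of $\varrho$. In particular $|\phi'''|\le C_3\varrho^{-3}m$. We fix $\varrho$ such that $C_3C_0^3\varrho^{-3}\le c_0$.

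Lemma 7.1, applied to $\phi$ and $\zeta\phi$, gives

$$\Theta=Gm(L)+\tfrac12G^3\phi'''(L)+O(\varepsilon).$$

Commute one factor $m(L)^{1/2}$ with $G$ and with $G^3$. Then use the last condition in (7.1) and the bound $|\zeta|m\le\varrho$. We obtain

$$(\Theta y,y)\ge\tfrac12c_0\|m(L)^{1/2}y\|^2-C\varepsilon\|y\|^2. \tag{7.7}$$

*Step 3: a volume estimate.* Set

$$\Xi=\mathsf{JN}+\mathsf B+\varepsilon\mathsf N^2,\qquad Z(\tau)=\|\langle L\rangle^{-1/2}y\|+\varepsilon^{1/2}\|y\| .$$

By (7.5), the terms of (7.6) that contain $f$ have integral $O(\Xi)$ in absolute value. Since $\Phi'=G\phi'(L)+O(\varepsilon)$ and $\|\omega\|\lesssim\varepsilon^{-1/2}$, we have $\|\Phi'(0)\omega\|\lesssim1$. So $\mathcal R(0\pm)$ is a bounded hermitian form of $c_\pm$, and $|\mathcal R(0+)-\mathcal R(0-)|\lesssim\mathsf{JN}$.

Integrate (7.6) first over $I$, then over $\tau>0$ only, and use (7.7). This gives

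$$\int_IZ^2\lesssim\Xi,\qquad\mathcal R(0+)\le C\,\Xi. \tag{7.8}$$

We also record a consequence of $\|[\langle L\rangle^{-1/2},G]\|\lesssim\varepsilon$. For any bounded function $b$ and $n=1,2$,

$$|(G^nb(L)y,y)|\lesssim\|\langle L\rangle^{1/2}b(L)y\|\,Z. \tag{7.9}$$

*Step 4: the boundary form.* At $\tau=0+$ we have $|(\Phi'y',y)|\lesssim\|\omega^{-1}y'\|\,\|y\|$. Young's inequality gives

$$\mathcal R(0+)\ge c\|\omega^{-1}y'\|^2+\big((L\phi(L)-C)y,y\big).$$

Choose a smooth function $0\le\chi\le1$, equal to $1$ on $(-\infty,\zeta_1]$ and to $0$ on $[\zeta_1+1,\infty)$. For a large enough constant $\zeta_1$, we have $\zeta\phi-C\ge c\langle\zeta\rangle^{1/2}-C'\langle\zeta\rangle^{1/2}\chi^2$. With (7.8), it follows that

$$|c_+|^2\lesssim\Xi+\|\omega\chi(L)y(0+)\|^2. \tag{7.10}$$

*Step 5: the non-propagating part.* Apply (7.4) with $\Psi=\chi(L)^2$. We have $-\zeta\chi^2\ge\langle\zeta\rangle\chi^2-C\langle\zeta\rangle^{-1}$. By Lemma 7.1 and (7.9), $|(\Psi''y,y)|\lesssim Z^2$. Hence

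$$\int_I\|\chi(L)y'\|^2+\|\langle L\rangle^{1/2}\chi(L)y\|^2\lesssim\Xi .$$

Now let $b=\langle\zeta\rangle^{1/2}\chi^2$, which satisfies $\langle\zeta\rangle^{1/2}|b'|\lesssim\chi$. By Lemma 7.1 and (7.9),

$$|\partial_\tau(b(L)y,y)|\lesssim\|\langle L\rangle^{1/2}\chi(L)y\|\,\|\chi(L)y'\|+\|\chi(L)y\|\,Z+Z^2 .$$

Integrating over $\tau>0$ gives $\|\omega\chi(L)y(0+)\|^2\lesssim\Xi$. Together with (7.10) and $|c_-|\le|c_+|+\mathsf J$, this yields $\mathsf N^2\lesssim\mathsf J^2+\Xi$. For small $\varepsilon$, (7.2) follows.

*Step 6: the evanescent part.* Apply (7.4) with $\Psi=\psi_R(L)$. By scaling, $|\psi_R|_*\lesssim1/R$ and $\sup\langle\zeta\rangle|\psi_R''|\lesssim1/R$. Therefore $\|\Psi'\|\lesssim1/R$ and $|(\Psi''y,y)|\lesssim Z^2/R$. Moreover $\Psi\ge0$ and $-L\Psi\ge R\Psi$, so

$$(\Psi y',y')-(L\Psi y,y)+\operatorname{Re}(\Psi f,y)\ge-\|f\|^2/(4R).$$

Since $\int_IZ^2\lesssim\Xi\lesssim\mathsf N^2+\mathsf B$, we obtain (7.3). $\square$

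## 8 Bounds on Cauchy data

We return to the setting of Section 6. The first estimate is local.

**Proposition 8.1.** *Let $u\in H^1(\mathcal U\setminus\Sigma)$ satisfy $-\Delta u-k^2u=f$ in $\mathcal U\setminus\Sigma$, with $f\in L^2(\mathcal U)$. Let $v$ and $p$ collect its traces and outward normal derivatives on both sides of $\Sigma$. Set $N=N(v,p)$, $J=J(v,p)$ and $\mathcal E=k\|u\|^2_{L^2(\mathcal U)}+k^{-1}\|f\|^2_{L^2(\mathcal U)}$. Then for all $R\ge1$*

$$N^2\lesssim J^2+\mathcal E, \tag{8.1}$$

$$-\operatorname{Re}\langle p,\bar v\rangle\le C(R^{-1}+k^{-1})(N^2+\mathcal E)+N\|E_Rv\|_W. \tag{8.2}$$

**Proof:** We may treat each component $\Gamma$ of $\Sigma$ separately.

*Step 1: normal coordinates.* Let $t$ be the signed distance to $\Gamma$, positive outside the convex body, and let $\mathcal K>0$ be the shape operator. Up to first-order terms with smooth coefficients,

$$\Delta=\partial_t^2-D(t),\qquad D(t)=-\mathrm{div}_\Gamma\big((\mathrm{Id}+t\mathcal K)^{-2}\nabla_\Gamma\big).$$

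For $|t|\le\delta$ with $\delta$ small, we have $D(t)\ge\frac12D(0)$ and $-D'(t)\ge cD(t)$. The second inequality is the only use of curvature.

Let $U=\vartheta(t)u$, where the cutoff $\vartheta$ equals $1$ near $0$ and is supported in $|t|<\delta$, well inside $\mathcal U$. On the support of $\vartheta$, Caccioppoli's inequality gives $\|\nabla u\|_{L^2}^2\lesssim k\mathcal E+N^2$. Hence, for $t\neq0$,

$$\partial_t^2U+(k^2-D(t))U=\tilde f,\qquad k\|U\|^2_{L^2}+k^{-1}\|\tilde f\|^2_{L^2}\lesssim\mathcal E':=\mathcal E+k^{-1}N^2. \tag{8.3}$$

*Step 2: frequency splitting.* Choose smooth functions $\chi_0,\chi_1,\chi_2$ with values in $[0,1]$ such that:

- $\chi_0^2+\chi_1^2=1$;
- $\chi_0=1$ on $[0,4]$ and $\chi_0=0$ on $[5,\infty)$;
- $\chi_2=1$ on $[0,5]$, and $\chi_2$ has compact support.

Set $X_j=\chi_j(-k^{-2}\Delta_\Gamma)$. The operators $X_0$, $\mathrm{Id}-X_1$ and $X_2$ are semiclassical pseudodifferential operators of order $-\infty$, with parameter $1/k$ [27, Ch. 14]. In that calculus commutators gain a factor $1/k$, so $\|[X_j,D(t)]\|_{L^2\to L^2}\lesssim k$.

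For $j=0,1$, the function $U_j=X_jU$ therefore satisfies (8.3), with a new right-hand side $f_j$. Its Cauchy data are $(v_j,p_j)=(X_jv,X_jp)$. With $N_j=N(v_j,p_j)$, we have $N^2=N_0^2+N_1^2$ and $J(v_j,p_j)\le J$.

*Step 3: high frequencies.* On the range of $X_1$ we have $-\Delta_\Gamma\ge4k^2$ and $W\approx(-\Delta_\Gamma)^{1/2}$. Set $H^2=\|\partial_tU_1\|^2_{L^2}+\|\nabla_\Gamma U_1\|^2_{L^2}$. Green's formula on both sides of $\Gamma$ gives

$$\operatorname{Re}\langle p_1,\bar v_1\rangle\ge cH^2-Ck^{-2}\|f_1\|_{L^2}^2\ge cH^2-Ck^{-1}\mathcal E'. \tag{8.4}$$

Integrate $\partial_t\|W^{1/2}U_1\|^2$ and $\partial_t\|W^{-1/2}\partial_tU_1\|^2$ on each side. The equation gives $\|W^{-1}\partial_t^2U_1\|_{L^2}\lesssim H+k^{-1}\|f_1\|_{L^2}$, so $N_1^2\lesssim H^2+k^{-1}\mathcal E'$. By (8.4) and (2.2),

$$N_1^2\lesssim JN+k^{-1}\mathcal E' .$$

*Step 4: low frequencies.* Define the bounded non-negative operator

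$$\tilde D(t)=X_2D(t)X_2+k^2e^{-t}(\mathrm{Id}-X_2^2).$$

It satisfies $-\tilde D'\ge c\tilde D$. The operator $k^{-2}\tilde D$ is a scalar plus a pseudodifferential operator of order $-\infty$, depending smoothly on $t$. Hence $\|\partial_t^n\tilde D\|\lesssim k^2$ for $n\le3$, and $\|[\tilde D,\tilde D']\|\lesssim k^3$. Furthermore

$$(\tilde D-D)X_0=(X_2-\mathrm{Id})[D,X_0]=O(k),$$

so $U_0$ satisfies (8.3) with $\tilde D$ in place of $D$.

Set

$$\varepsilon=k^{-1/3},\qquad t=\varepsilon^2\tau,\qquad L(\tau)=\varepsilon^4(k^2-\tilde D(t)),\qquad y(\tau)=U_0(t).$$

Then $G=-k^{-2}\tilde D'(t)$, and (7.1) holds. The operator $L(0)$ is a function of $\Delta_\Gamma$ that coincides with $L_\Sigma$ on the range of $X_0$. The change of variable therefore gives $\mathsf N^2=\varepsilon^2N_0^2$, $\mathsf J^2\lesssim\varepsilon^2J^2$ and $\mathsf B\lesssim\varepsilon^2\mathcal E'$. Proposition 7.2 yields

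$$N_0^2\lesssim J^2+\mathcal E',\qquad\operatorname{Re}\langle\psi_R(L_\Sigma)p_0,\bar v_0\rangle\ge-CR^{-1}(N^2+\mathcal E). \tag{8.5}$$

*Step 5: conclusion.* Adding the bounds on $N_0^2$ and $N_1^2$ gives (8.1) for large $k$. Finally,

$$\langle p,\bar v\rangle=\langle p_1,\bar v_1\rangle+\langle\psi_R(L_\Sigma)p_0,\bar v_0\rangle+\langle p,X_0^2(\mathrm{Id}-\psi_R(L_\Sigma))\bar v\rangle .$$

The last term has modulus at most $N\|E_Rv\|_W$. With (8.4) and (8.5), this proves (8.2). $\square$

The non-trapping assumption removes the volume term.

**Proposition 8.2.** *For all $(v,p)\in\mathscr C$ and $R\ge1$, with $N=N(v,p)$,*

$$N\lesssim J(v,p), \tag{8.6}$$

$$-\operatorname{Re}\langle p,\bar v\rangle\le C(R^{-1}+k^{-1})N^2+CN\big(R\operatorname{Re}\langle Tv,\bar v\rangle\big)^{1/2}. \tag{8.7}$$

**Proof:** Let $Au=B^*p$ and $Bu=v$. Given $f\in L^2(\mathcal U)$, let $u_*\in V$ solve the adjoint problem $a(\phi,u_*)=\int_{\mathcal U}\phi\bar f$ for all $\phi\in V$. The map $f\mapsto u_*|_{\mathcal U}$ is the adjoint of the map in Assumption 5, so it obeys the same bound.

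The Cauchy data $(v_*,p_*)$ of $u_*$ have no jump. Hence (8.1) gives $N(v_*,p_*)\lesssim k^{-1/2}\|f\|_{L^2}$. By Green's formula,

$$\int_{\mathcal U}u\bar f=\langle Au,\bar u_*\rangle-\langle v,\bar p_*\rangle=\langle p^s,\bar v_*\rangle-\langle v^a,\bar p_*\rangle .$$

As $f$ is arbitrary, $k\|u\|^2_{L^2(\mathcal U)}\lesssim J(v,p)^2\le N^2$. Insert this in Proposition 8.1 and use (6.1). $\square$

## 9 Quasi-optimality

On evanescent modes $T$ is almost imaginary, so the angle $\theta$ of Section 5 tends to $\pi/2$ as $k$ grows. Inequality (8.7) supplies the missing positivity.

**Proposition 9.1.** *There is a constant $K$ such that, for all $k\ge k_0$ and $z\in[0,1]$, the resolvent $F(z)$ exists, $\|F(z)\|\le K$ and $\|S\|\le K$.*

**Proof:** Let $(\mathrm{Id}+z\Pi S)q=r$. Let $(v,p)$ be as in (3.2) and $N=N(v,p)$. We claim that $N\lesssim\|r\|$.

Here $w\in[0,1]$. By (4.1) and Lemma 6.1, $J(v,p)\lesssim wN+\|r\|$. So (8.6) proves the claim when $w\le w_0$, for a small enough constant $w_0>0$.

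Suppose that $w\ge w_0$. Then (4.1) gives $N\lesssim\|v\|+\|r\|$. The operators $\operatorname{Re}T$ and $\operatorname{Im}T$ are non-negative, and $w,w^{-1}\ge w_0$. The imaginary part of (4.2), with (2.3), gives

$$\operatorname{Re}\langle Tv,\bar v\rangle\lesssim\|r\|N .$$

The real part of (4.2), with (8.7), then gives

$$\operatorname{Im}\langle Tv,\bar v\rangle\lesssim\|r\|N+(R^{-1}+k^{-1})N^2+R^{1/2}\|r\|^{1/2}N^{3/2}.$$

Adding these inequalities and using (6.1), we obtain

$$N^2\lesssim\|r\|^2+\|r\|N+(R^{-1}+k^{-1})N^2+R^{1/2}\|r\|^{1/2}N^{3/2}.$$

The implied constant does not depend on $R$. Fix $R$ and $k_0$ large enough to absorb the third term. The claim follows from Young's inequality.

Consequently $\|q\|+\|Sq\|\lesssim\|r\|$. For $z=0$ we have $r=q$, so $\|S\|\lesssim1$. The operators $\mathrm{Id}+z\Pi S$ are uniformly bounded below on $[0,1]$, and the one at $z=0$ is invertible. By the method of continuity they are all invertible. $\square$

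**Theorem 9.2.** *Let Assumptions 1, 2, 4 and 5 hold, and let $T$ be the square-root impedance (0.1). There exist $k_0$, $C$ and $\rho\in(0,1)$, depending only on $\Sigma$, $\mathcal U$, $\sigma$ and $C_{\rm sol}$, with the following property. For all $k\ge k_0$ we have $\|M\|+\|M^{-1}\|\le C$, and for every $n$ there is a polynomial $P_n$ of degree at most $n$ such that*

$$P_n(0)=1,\qquad\|P_n(M)\|\le C\rho^n .$$

*In particular, for every right-hand side $g$, the GMRes iterates satisfy*

$$\|g-Mq_n\|_{W^{-1}}\le C\rho^n\|g\|_{W^{-1}} .$$

**Proof:** The bounds on $M$ and $M^{-1}=F(1)$ are contained in Proposition 9.1. Let $\mathcal O$ be the set of complex numbers at distance less than $1/(2K^2)$ from $[0,1]$. A Neumann series shows that $F$ exists on $\mathcal O$, with $\|F\|\le2K$.

Let $Z:\mathbb D\to\mathcal O$ be the conformal map such that $Z(0)=0$ and $\rho:=Z^{-1}(1)>0$. The number $\rho<1$ depends only on $K$. Lemma 4.2, with $\varpi=1$, provides $Q$ of degree less than $n$ such that

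$$\|M^{-1}-Q(M)\|\le2K\rho^n/(1-\rho).$$

Take $P_n(x)=1-xQ(x)$. $\square$

Since $M^{-1}$ is uniformly bounded, the error decays at the same rate as the residual. Restarted GMRes also converges uniformly, for a restart length that does not depend on $k$.

## 10 Finite element discretization

Let $\mathbb V_h\subset\mathbb V$ be products of finite-dimensional spaces on the subdomains, stable under conjugation. We assume that their traces match, so that $B\mathbb V_h=\mathbb Y_h=Y_h\times Y_h$.

**Assumption 6.** *For every $u\in\mathbb V$, $\operatorname{dist}(u,\mathbb V_h)\to0$ as $h\to0$. Every $v\in\mathbb Y_h$ is the trace of some $\phi\in\mathbb V_h$ supported in $\mathcal U$, with $\|\phi\|_{H^1}\le C_E\|v\|_{H^{1/2}}$ in the usual norms, which do not involve $k$.*

These are the standard approximation and extension properties of Lagrange elements on shape-regular curved meshes that resolve $\Sigma$. The discrete operators $A$, $T$ and $W$ are the restrictions of the corresponding forms.

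**Theorem 10.1.** *Let the hypotheses of Theorem 9.2 and Assumption 6 hold. For each $k\ge k_0$ there is $h_0>0$ such that the conclusions of Theorem 9.2 hold for the discrete skeleton equation whenever $h\le h_0$. The constants $k_0$, $C$ and $\rho$ depend only on $\Sigma$, $\mathcal U$, $\sigma$, $C_{\rm sol}$ and $C_E$.*

**Proof:** Fix $k$. By Assumption 6, the conforming subspaces approximate $V$. The discrete problem is therefore well posed for small $h$ [24].

The discrete problem inherits (2.3) and the first relation in (6.1). Apart from these, Section 9 uses only (8.6), and (8.7) for one value of $R$. It suffices to prove these two inequalities for discrete Cauchy data, for fixed $R$ and small $h$, with constants independent of $k$ and $R$.

We identify a functional on $\mathbb Y_h$ with its unique extension in $W\mathbb Y_h$. This preserves norms and commutes with $\Pi$. Consider any sequence $h\to0$ of discrete Cauchy data $(v_h,p_h)$ with $N(v_h,p_h)=1$, and let $u_h$ be the associated volume functions. We show that both inequalities hold up to $o(1)$ along a subsequence. After doubling the constants, the claim then follows by contradiction.

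The sequence $u_h$ is bounded. Otherwise, a weak limit $\tilde u$ of $u_h/\|u_h\|$, taken along a subsequence with $\|u_h\|\to\infty$, would satisfy $A\tilde u=0$ and $B\tilde u=0$. It would thus vanish, and Gårding's inequality would give $u_h/\|u_h\|\to0$ strongly, which is absurd.

We may therefore assume that $u_h\rightharpoonup u$ and $p_h\rightharpoonup p$. Then $(Bu,p)\in\mathscr C$. The remainders $e_h=u_h-u$ and $d_h=p_h-p$ tend weakly to zero, and

$$\langle Ae_h,\bar\phi\rangle=\langle d_h,B\bar\phi\rangle\qquad\forall\phi\in\mathbb V_h. \tag{10.1}$$

Moreover $\operatorname{dist}(e_h,\mathbb V_h)\to0$ and $\operatorname{dist}(W^{-1}d_h,\mathbb Y_h)\to0$.

Test (10.1) with the best approximation of $e_h$. Assumption 1 and Rellich's theorem give

$$\|\nabla e_h\|^2_{L^2(\mathcal U)}\le\operatorname{Re}\langle d_h,B\bar e_h\rangle+o(1). \tag{10.2}$$

The operator $W-(\mathrm{Id}-\Delta_\Sigma)^{1/2}$ is compact from $H^{1/2}$ to $H^{-1/2}$. On weakly null sequences, the $W$-norm thus agrees with the usual $H^{1/2}$-norm up to $o(1)$. The trace theorem gives

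$$\|Be_h\|_W\lesssim\|\nabla e_h\|_{L^2(\mathcal U)}+o(1).$$

Next, test (10.1) with the extension, given by Assumption 6, of the $W$-orthogonal projection of $W^{-1}d_h$ onto $\mathbb Y_h$. This projection is also weakly null, so

$$\|d_h\|_{W^{-1}}^2\lesssim\|\nabla e_h\|_{L^2(\mathcal U)}\|d_h\|_{W^{-1}}+o(1).$$

The constants in these two bounds do not depend on $k$. Combining them with (10.2) and (2.2), we find

$$N(Be_h,d_h)^2\lesssim J(Be_h,d_h)^2+o(1),\qquad\operatorname{Re}\langle d_h,B\bar e_h\rangle\ge-o(1). \tag{10.3}$$

Each of $N^2$, $J^2$, $\operatorname{Re}\langle p,\bar v\rangle$ and $\operatorname{Re}\langle Tv,\bar v\rangle$ is a bounded hermitian form. Its value at $(v_h,p_h)$ is therefore the sum of its values at $(Bu,p)$ and at $(Be_h,d_h)$, up to $o(1)$. Apply Proposition 8.2 to the first pair and (10.3) to the second. This gives (8.6) and (8.7) for $(v_h,p_h)$, up to $o(1)$. $\square$

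**Remark 10.2.** In practice (0.1) is replaced by a rational approximation $\tilde T$. The proof of Proposition 9.1 shows that $B(A-iB^*TB)^{-1}B^*$ is uniformly bounded. By a Neumann series, $S$ is then a Lipschitz function of the impedance near $T$, uniformly in $k$ and $h$. Fix $n$ such that $\|P_n(M)\|\le1/4$. The same polynomial has norm at most $1/2$ for the perturbed method as soon as $\|\tilde T-T\|_{Y_h\to Y_h^*}\le c$, where $c>0$ is independent of $k$ and $h$. A fixed relative accuracy on the square root is therefore enough for uniform convergence.
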